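\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}

\title{Edge-decomposition into copies of the tree $Y$\\ under low edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider decompositions of graphs of size divisible by $4$ into copies of the tree $Y$ with degrees $1,1,1,2,3$. Bar\'at and Gerbner showed that edge-connectivity $191$ guarantees such a decomposition. We lower this constant to $12$, and to $8$ for bipartite graphs. For graphs of large minimum degree we find the exact value: edge-connectivity $4$ suffices once the minimum degree is at least $4500$, whereas edge-connectivity $3$ does not suffice for any minimum degree.
\end{abstract}

MSC: 05C40, 05C70

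\section{Introduction}

Graphs are finite and simple. Multigraphs may have parallel edges and loops, and a loop adds $2$ to the degree. The {\it size} is the number of edges. A {\it cut} consists of the edges leaving a nonempty proper set of vertices, and {\it $k$-edge-connected} means that all cuts have at least $k$ edges. A {\it $T$-decomposition} is a partition of the edge set into copies of $T$. We write $Y$ for the tree obtained from $K_{1,3}$ by subdividing one edge.

Bar\'at and Thomassen \cite{bt} conjectured that, for a fixed tree $T$, high edge-connectivity and size divisible by $|E(T)|$ force a $T$-decomposition. Paths and stars aside, the first case was settled by Bar\'at and Gerbner \cite{bg}.

\begin{theorem}\label{old}
Every $191$-edge-connected graph whose size is a multiple of $4$ has a $Y$-decomposition.
\end{theorem}

They also observed that $191$ cannot be replaced by $3$, because of the wheel with four spokes. Thomassen \cite{th} and Merker \cite{me} treated wider classes of trees containing $Y$, and the full conjecture was proved by Bensmail, Harutyunyan, Le, Merker and Thomass\'e \cite{bhlmt}. We know of no constant below $191$ stated for $Y$.

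Later work separated the roles of edge-connectivity and minimum degree. If the minimum degree is large, then edge-connectivity $O(|E(T)|)$ suffices by a theorem of Hasanvand \cite{ha}. For paths, Klimo\v{s}ov\'a and Thomass\'e \cite{kt1} obtained the sharp value $3$.

We improve Theorem~\ref{old} both with and without a degree condition.

\begin{thm*}
A graph of size divisible by $4$ has a $Y$-decomposition if\\
(i) it is $12$-edge-connected, or\\
(ii) it is bipartite and $8$-edge-connected, or\\
(iii) it is $4$-edge-connected and has minimum degree at least $4500$.\\
Statement (iii) fails for $3$-edge-connected graphs, whatever number replaces $4500$.
\end{thm*}

Parts (i) and (ii) are proved in Section~\ref{main}, part (iii) in Section~\ref{four}, and the last sentence in the Discussion. We do not determine the best constant in (i). It lies between $4$ and $12$.

The proof in \cite{bg} removes copies of $Y$ in several rounds, and each round uses up spanning trees. We construct all the copies at once.

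\noindent 1. Encode a $Y$-decomposition by weights on the half-edges.\\
2. Find suitable real weights by solving a flow problem modulo $4$ in the bipartite double cover.\\
3. Round the weights, and repair the copies that contain a triangle.

Three classical results are needed. The first is due to Nash-Williams \cite{nw} and Tutte \cite{tu61}.

\begin{theorem}\label{trees}
A multigraph has $k$ edge-disjoint spanning trees if and only if every partition of its vertices into $p$ parts has at least $k(p-1)$ edges between different parts.
\end{theorem}

To {\it split off} two edges $zu,zv$ is to replace them by an edge $uv$. The second result is Mader's \cite{ma}.

\begin{theorem}\label{mader}
Let $z$ be a vertex of a multigraph with $d(z)\ge2$ and $d(z)\ne3$, incident with no loop and no bridge. Then two edges at $z$ can be split off so that the maximum number of edge-disjoint paths between any two other vertices is unchanged.
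\end{theorem}

The third is Tutte's factor theorem \cite{tu52}. We write $f(S)=\sum_{v\in S}f(v)$, and $e(S,T)$ for the number of edges between $S$ and $T$.

\begin{theorem}\label{factor}
Let $f$ be a nonnegative integer function on the vertices of a multigraph $H$. There is a spanning subgraph with degrees $f$ if and only if, for all disjoint vertex sets $S,T$, the number of components $K$ of $H-S-T$ with $f(K)+e(K,T)$ odd is at most
\[
f(S)+d(T)-f(T)-e(S,T).
\]
\end{theorem}

\section{Turning weights into trees}\label{weights}

Each edge of a multigraph consists of two {\it opposite} half-edges, one at each end. A {\it weighting} assigns a real number to every half-edge. An edge has {\it type $(p,q)$ at $v$} if it has a half at $v$ of weight $p$, and the opposite half has weight $q$. Let $s(v)$ be the total weight of the half-edges at $v$, and let $t(v)$ be the total weight of the half-edges opposite to them.

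If a half $h$ of an edge $e$ has weight $p$ and its opposite has weight $q$, put
\[
x(e)=\frac{1-p-q}4,\qquad y(h)=\frac{1+p-q}2 .
\]
The two values of $y$ on an edge add up to $1$, and $p=y(h)-2x(e)$. Let $x(v)$ and $y(v)$ denote the sums of $x(e)$ and $y(h)$ over the half-edges at $v$. Then
\begin{equation}\label{id}
\begin{gathered}
4x(v)=d(v)-s(v)-t(v),\qquad 2y(v)=d(v)+s(v)-t(v),\\
s(v)=y(v)-2x(v).
\end{gathered}
\end{equation}

A weighting is {\it admissible} if all $x(e)$ and $y(h)$ lie in $[0,1]$, and {\it pure} if they lie in $\{0,1\}$. Thus a pure edge carries either the weights $1$ and $0$, or the weights $-1$ and $-2$. Two facts will be used often: the total weight of a pure edge is $1$ modulo $4$, and the weight of one chosen half can be given any residue modulo $4$.

One may view $y$ as a fractional orientation, and $x$ as a fractional choice of the middle edges of the copies of $Y$. Using a factor as the set of middle edges of double stars is familiar for regular graphs, see \cite{ahms}.

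\begin{lem}\label{pure}
If a graph $G$ has a $Y$-decomposition, then it has a pure weighting with $s=0$ at all vertices. Conversely, such a weighting yields a $Y$-decomposition if $G$ is triangle-free, or if $x(v)\ge2$ for all $v$.
\end{lem}

\begin{proof}
In each copy of $Y$, give the pendant edges type $(0,1)$ at their leaves, and give the middle edge type $(-2,-1)$ at the vertex of degree $3$. This proves the first statement.

For the converse, call an edge of type $(1,0)$ at $v$ a {\it leg at $v$}, and call its other end the {\it tip}. The edges with negative weights are the {\it middle edges}, and $x(v)$ of them meet $v$. As $s(v)=0$, we can distribute the legs at $v$ among the middle edges at $v$, so that a middle edge of weight $-j$ at $v$ receives $j$ legs. This partitions $E(G)$ into {\it pieces}, each formed by a middle edge and three legs. Since $G$ is simple, a piece is a copy of $Y$ unless two legs at different ends of its middle edge have the same tip. Such a piece is {\it bad}. It contains a triangle, so the triangle-free case is done.

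Now let $x(v)\ge2$ for all $v$, and choose a distribution with the fewest bad pieces. Suppose that $P_0$ is bad. Let its middle edge $v_0v_1$ have weight $-2$ at $v_1$, and let $v_0a,v_1a$ be legs of $P_0$. For $i=1,2,\dots$ choose a piece $P_i\ne P_{i-1}$ whose middle edge $v_iv_{i+1}$ meets $v_i$. Continue if $v_{i+1}a$ is a leg of $P_i$, and otherwise stop and put $k=i$.

If $v_0,\dots,v_i$ are distinct, then $P_i$ is a new piece. If we then continue, $v_{i+1}$ is a new vertex, because $v_0a,\dots,v_ia$ belong to earlier pieces. So the process stops, with $v_0,\dots,v_k$ distinct and $P_0,\dots,P_k$ distinct.

For $i=k,k-1,\dots,1$ select a leg $v_ib_i$ of $P_i$ at $v_i$. If $i<k$ and $P_i$ has two legs at $v_i$, select so that the tip of the other one is not $b_{i+1}$. Now, for all $1\le i\le k$, move $v_ia$ from $P_{i-1}$ to $P_i$, and move $v_ib_i$ from $P_i$ to $P_{i-1}$.

Each of $P_0,\dots,P_k$ now has exactly one leg with tip $a$, namely $v_ia$ in $P_i$. If this is the only leg of $P_i$ at $v_i$, as it is for $i=0$, then $P_i$ is not bad. If there is a second leg at $v_i$ and $i<k$, then our selection ensures that $P_i$ is not bad. Finally, $P_k$ can be bad only if it was bad before. The number of bad pieces has dropped, a contradiction.
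\end{proof}

We state the rounding step in the generality required in Section~\ref{four}. A {\it system} is a multigraph $H=(V,E)$ whose vertices are labelled {\it rigid} or {\it free}, together with integer {\it demands} $r(v)$ such that $r(V)\equiv|E|\pmod4$. A {\it solution} is a pure weighting with $s(v)=r(v)$ at each rigid vertex $v$, and $s(z)\equiv r(z)\pmod4$ at each free vertex $z$.

\begin{lem}\label{round}
Suppose that a system has an admissible weighting with the following properties.\\
(a) If $v$ is rigid, then $s(v)=r(v)$ and $x(v)$ is an integer.\\
(b) If $z$ is free, then $y(z)$ is an integer of the same parity as $r(z)$.\\
(c) Either $\sum_{e\in C}\min\{x(e),1-x(e)\}\ge1$ for every cut $C$, or all vertices are rigid and the edges with $x(e)>0$ form a bipartite multigraph.\\
Then there is a solution with the same value $x(v)$ at every rigid vertex $v$.
\end{lem}

\begin{proof}
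By (a), (b) and \eqref{id}, all the sums $y(v)$ are integers. So $y$ is a fractional assignment of the edges to their ends with integer totals. By the integrality of network flows, there is a $0$--$1$ assignment $y'$ with the same totals.

For rigid $v$ put $f(v)=x(v)$. For free $z$ let $f(z)$ be the integer with
\[
x(z)\le f(z)<x(z)+2,\qquad 2f(z)\equiv y(z)-r(z)\pmod4,
\]
and add a loop at $z$ on which $x$ has the value $(f(z)-x(z))/2$. In the enlarged multigraph, $x$ sums to $f$ at every vertex. Also $2f(V)\equiv|E|-r(V)\equiv0\pmod4$, so $f(V)$ is even.

We claim that there is a spanning subgraph with degrees $f$. In the bipartite case of (c), this is again the integrality of flows. In the other case $H$ is connected, so the condition of Theorem~\ref{factor} holds for $S=T=\emptyset$. Let $S\cup T\ne\emptyset$. The number $f(S)+d(T)-f(T)$ is the sum of $x$ over the half-edges at $S$ and of $1-x$ over the half-edges at $T$. An edge between $S$ and $T$ contributes exactly $1$. By (c), the edges leaving any one component of $H-S-T$ contribute at least $1$. The claim follows.

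Delete the added loops from this subgraph, and let $x'$ be the indicator function of the remaining edges. The weights $y'(h)-2x'(e)$ form the required solution.
\end{proof}

\section{Proof of the main theorem}\label{main}

A {\it flow} is a real function on the edges, taken with respect to some fixed orientation. It is {\it conserved} at a vertex if the net inflow there is zero. For real numbers, $a\equiv b\pmod4$ means $a-b\in4\mathbb Z$.

The next lemma is a form of the cycle-space approximation theorem of Jafari \cite{ja}, who derives it from a lemma of Alon, Buci\'c and Davies. For signed graphs he also combines it with a rounding argument based on subgraphs of prescribed degrees. For completeness we give a short proof by electrical networks. The conductances are the maximum entropy weights known from \cite{agmos}.

\begin{lem}\label{jafari}
Let $H$ be a multigraph with $k$ edge-disjoint spanning trees, and let $\beta:V(H)\to\mathbb R$ have its sum in $4\mathbb Z$. Then there is a flow with values in $[-2/k,2/k]$ whose net inflow at each vertex $v$ is $\beta(v)$ modulo $4$.
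\end{lem}

\begin{proof}
We may assume that $H=(V,E)$ has at least two vertices and is the union of the $k$ trees. For $w\in\mathbb R^E$ let
\[
F(w)=\log\sum_T\exp(w(T))-w(E)/k,
\]
where $T$ runs over all spanning trees. One of the given trees has $w(T)\ge w(E)/k$, so $F\ge0$. For $\varepsilon>0$, the function $F(w)+\varepsilon\|w\|_2$ therefore attains a minimum. At such a point every partial derivative of $F$ is at most $\varepsilon$.

Give each edge $e$ the conductance $c_e=\exp(w_e)$, and let $\rho_e$ be the effective resistance between its ends. By Kirchhoff's theorem, $\partial F/\partial w_e=c_e\rho_e-1/k$. Hence $c_e\rho_e\le1/k+\varepsilon$.

The weighted Laplacian $\Delta$ is positive definite on the vectors of sum zero. Among those vectors $b$ of sum zero that are congruent to $\beta$ modulo $4$, choose one minimising $b^{\mathsf T}\Delta^{-1}b$, and put $\pi=\Delta^{-1}b$. Let $e=uv$ be an edge. Adding $\pm4$ to $b(u)$ and $\mp4$ to $b(v)$ changes the minimised quantity by $\pm8(\pi(u)-\pi(v))+16\rho_e$. Thus $|\pi(u)-\pi(v)|\le2\rho_e$.

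Send $c_e(\pi(v)-\pi(u))$ from $u$ to $v$ along each edge $e=uv$. This flow has net inflow $b$, and its absolute values are at most $2/k+2\varepsilon$. Let $\varepsilon\to0$ and take a convergent subsequence.
\end{proof}

We need exact conservation at some of the vertices. As in the work of Merker \cite{me} on factors of bipartite graphs, we obtain it by splitting these vertices off.

\begin{lem}\label{flow}
Let $N$ be a multigraph with a nonempty set $U$ of vertices, called terminals, and let $\beta:U\to\mathbb R$ have its sum in $4\mathbb Z$. Suppose that every cut separating two terminals has at least $k$ edges. One partition $\{A,B\}$ of $U$ may be exceptional: the cuts that induce it need only have $k/2$ edges. Then there is a flow with values in $[-4/k,4/k]$ that is conserved outside $U$ and has net inflow $\beta(u)$ modulo $4$ at each $u\in U$.
\end{lem}

\begin{proof}
Double every edge. All degrees are now even and remain so under splitting off, so there is never a bridge. Using Theorem~\ref{mader} and discarding loops, we eliminate all vertices outside $U$. This leaves a multigraph $H$ on $U$ whose edges represent edge-disjoint trails of the doubled multigraph. By Menger's theorem every cut of $H$ has at least $2k$ edges, except that the cut between $A$ and $B$ is only known to have $k$.

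A partition of $U$ into two parts thus has at least $k$ edges between its parts. A partition into $p\ge3$ parts has at most one part equal to $A$ or $B$, so it has at least $2k(p-1)/2$ edges between its parts. By Theorem~\ref{trees}, Lemma~\ref{jafari} applies to $H$. Send the resulting flow along the trails. Each edge of $N$ is used at most twice, which gives the bound.
\end{proof}

The {\it double cover} $\widetilde H$ of a multigraph $H$ has two vertices $v^-,v^+$ for each vertex $v$. For each half-edge at $v$ whose opposite is at $u$, it has an edge oriented from $v^-$ to $u^+$. A flow in $\widetilde H$ can therefore be added to a weighting of $H$. This increases $s(v)$ by the net outflow at $v^-$, and increases $t(v)$ by the net inflow at $v^+$.

Given a cut of $\widetilde H$ with side $W$, the {\it level} of $v$ is $|W\cap\{v^-,v^+\}|$. If the ends of an edge of $H$ have different levels, then at least one of the two corresponding edges of $\widetilde H$ lies in the cut.

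\begin{lem}\label{twelve}
Let $H$ be a $12$-edge-connected multigraph with minimum degree at least $12$ and size divisible by $4$. Then $H$ has a pure weighting with $s(v)=0$ and $x(v)\ge2$ for all $v$.
\end{lem}

\begin{proof}
Regard all vertices as rigid with demand $0$. For a partition of $V(H)$ into two nonempty sets, call an edge {\it inner} if its ends are in the same set.

\medskip\noindent{\it Case 1: every such partition has at least three inner edges.}

Take the vertices $v^+$ as the terminals of $\widetilde H$, and consider a cut with side $W$ that separates two of them. If the levels are not all equal, then the cut has at least $12$ edges. Otherwise all levels are $1$. The cut then contains two edges for every inner edge of the partition into $A=\{v:v^+\in W\}$ and its complement. In particular it has at least $6$ edges.

If $A$ and $A'$ define different partitions, then at least $12$ edges leave their symmetric difference, and each of these is inner for one of the two partitions. Hence at most one partition has fewer than six inner edges.

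So Lemma~\ref{flow} applies with $k=12$ and $\beta(v^+)=d(v)$. It gives a weighting with values in $[-1/3,1/3]$ such that $s(v)=0$ and $t(v)\equiv d(v)\pmod4$. This weighting is admissible. By \eqref{id}, $x(v)$ is an integer and $x(v)\ge d(v)/6\ge2$. Every edge has $1/12\le x(e)\le5/12$, so the cut condition of Lemma~\ref{round} holds, and that lemma finishes the case.

\medskip\noindent{\it Case 2: some partition $\{A,B\}$ has at most two inner edges.}

For each inner edge, give it type $(1,0)$ at one of its ends $v$, and give an unused $A$--$B$ edge at $v$ the type $(-1,0)$ at $v$. Let all other weights be zero. Then $s=0$ everywhere, and $x$ vanishes on the inner edges. Consequently
\[
\sum_{v\in A}4x(v)=\sum_{v\in B}4x(v)=\sum_{e}4x(e)=|E(H)|\equiv0\pmod4 .
\]

We have used at most four edges, so the others form an $8$-edge-connected bipartite multigraph $H_0$. Its double cover consists of two copies of $H_0$. One contains the terminals $v^+$ with $v\in A$, and the other those with $v\in B$. Apply Lemma~\ref{flow} to each copy with $k=8$ and $\beta(v^+)=4x(v)$, and add both flows to the weighting.

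We still have $s=0$, and every $x(v)$ is now an integer by \eqref{id}. The weights on $H_0$ lie in $[-1/2,1/2]$, so the weighting is admissible. At most two half-edges have weight $1$, and all others have weight at most $1/2$. Thus $t(v)\le d(v)/2+1$, which gives $x(v)\ge5/4$ and hence $x(v)\ge2$. The bipartite case of Lemma~\ref{round} applies.
\end{proof}

\begin{theorem}\label{thm12}
Let $G$ be a graph of size divisible by $4$. If $G$ is $12$-edge-connected, or bipartite and $8$-edge-connected, then $G$ has a $Y$-decomposition.
\end{theorem}

\begin{proof}
We may assume that $G$ has more than one vertex. The first statement follows from Lemmas~\ref{twelve} and~\ref{pure}. For the second, the argument of Case 2 with no inner edges and $H_0=G$ gives a pure weighting with $s=0$. Since $G$ is triangle-free, Lemma~\ref{pure} needs no bound on $x(v)$.
\end{proof}

\section{Lowering the edge-connectivity to four}\label{four}

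We show that a well connected part with large degrees can adapt to any pure weights on the few edges leaving it, provided that their sum is right modulo $4$. Such a part can then be contracted to a free vertex.

A system is {\it reduced} if its set $R$ of rigid vertices is nonempty, and every free vertex has degree $4$ or $5$ and only rigid neighbours. The edges of a reduced system are partitioned into {\it links}. A link is either a single edge with both ends in $R$, possibly a loop, or a {\it star}, which consists of all edges at a free vertex. The {\it slots} of a link are its half-edges at rigid vertices, so a link has at most five slots. A link {\it crosses} $X\subseteq R$ if it has slots both in $X$ and in $R\setminus X$. A family of links is {\it $k$-connected} if at least $k$ of its members cross each nonempty proper subset of $R$.

Call a reduced system {\it rich} if its links are $80$-connected and all its rigid vertices have degree at least $4100$.

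\begin{lem}\label{spare}
In a rich system, let $L$ be a set of links with at most $4080$ slots in total, such that the links outside $L$ are $16$-connected. Then for every $v\in R$ we can add to $L$ a new link with a slot at $v$, keeping the links outside $L$ $16$-connected.
\end{lem}

\begin{proof}
Call a nonempty set $X\subseteq R\setminus\{v\}$ {\it tight} if exactly $16$ links outside $L$ cross it. The number of these links crossing $X$ is a submodular function of $X$, so the union of two intersecting tight sets is tight. The maximal tight sets $X_1,\dots,X_q$ are therefore disjoint. Each is crossed by at least $64$ links of $L$. Hence $L$ has at least $64q$ slots away from $v$, and at most $4080-64q$ slots at $v$.

Consider a link outside $L$ that has a slot at $v$ and cannot be added to $L$. It crosses a tight set, and therefore crosses some $X_i$. There are at most $16q$ such links, each with at most four slots at $v$. Together with $L$ they occupy at most $4080<d(v)$ slots at $v$.
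\end{proof}

\begin{lem}\label{absorb}
In a rich system, let the positive demands at rigid vertices have sum $P$, and the negative ones sum $-Q$. If $P+2Q\le800$, then there is a solution with $x(v)\ge2$ for all $v\in R$.
\end{lem}

\begin{proof}
{\it Case 1: there are at most $15$ free vertices.}

To {\it settle} an edge is to give it pure weights, subtract these from the demands of its ends, and delete it. The result is again a system, and its solutions extend to solutions of the original one.

At each free vertex $z$, settle all edges but one with weight $0$ at the rigid end. Settle the last edge so that the demand of $z$ becomes divisible by $4$, and delete $z$. This changes one rigid demand by $-1$, $0$, $1$ or $2$. When all free vertices are gone, $P+2Q\le830$.

While some vertex $v$ has negative demand, settle an edge with type $(-1,-2)$ at $v$. This takes at most $415$ steps and leaves nonnegative demands of sum at most $830$. Then, while some $v$ has positive demand, settle an edge with type $(1,0)$ at $v$. The settled links have at most $75+2(415+830)=2565$ slots in total. So all these edges can be chosen by Lemma~\ref{spare}, applied to the original system with $L$ the set of links settled so far.

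What remains is $16$-edge-connected and has minimum degree at least $4100-2565$. Its demands are zero, so its size is divisible by $4$. Apply Lemma~\ref{twelve}.

\medskip\noindent{\it Case 2: there are at least $16$ free vertices.}

Start with a set $L$ of $16$ stars, called {\it special}, and mark one slot of each. For each $v\in R$, use Lemma~\ref{spare} to add $|r(v)|$ further links to $L$, and mark a slot at $v$ in each of them. This is possible because $L$ never has more than $816$ links, hence never more than $4080$ slots. Let $H_0$ be the multigraph formed by the links outside $L$. These links are $16$-connected, and they have at least $20$ slots at every rigid vertex.

We define an initial weighting. The $|r(v)|$ slots marked for $v$ get weight $1$ if $r(v)>0$, and $-1$ if $r(v)<0$. All other slots, including the marked slots of the special stars, get weight $0$. So $s(v)=r(v)$ on $R$. It remains to weight the half-edges at each free vertex $z$.

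Suppose that the star of $z$ is in $L$, and let $\theta$ be the weight of its marked slot. Give the opposite half-edge the weight $\theta-1$. Give two or three of the other half-edges at $z$ the weight $-1$, and the rest the weight $1$. Then $y(z)$ is the number of half-edges of weight $1$ at $z$. We choose between two and three so that $y(z)\equiv r(z)\pmod2$. This star is admissible for every $\theta\in[-1,1]$, the value $y(z)$ does not depend on $\theta$, and at least two of its edges have $x(e)=1/2$.

Suppose next that the star of $z$ is outside $L$. Give all half-edges at $z$ the weight $\nu/d(z)$, where $\nu\in\{0,-2\}$ if $d(z)=4$, and $\nu\in\{1,-1\}$ if $d(z)=5$. Choose $\nu$ so that the integer $y(z)=(d(z)+\nu)/2$ has the parity of $r(z)$. In all cases $x(z)=(d(z)-\nu)/4\ge1$.

By \eqref{id} and these choices of parity,
\[
2\sum_{v\in R}x(v)=\sum_{v\in R}\bigl(y(v)-r(v)\bigr)\equiv|E|-r(V)\equiv0\pmod2 .
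\]
Thus the numbers $\beta(v^+)=4x(v)$, $v\in R$, have their sum in $4\mathbb Z$.

Form $N$ from $\widetilde H_0$ by adding one edge for each special star. This edge goes from $v^-$ to $v^+$, where $v$ is the vertex of the marked slot. The terminals are the vertices $v^+$ with $v\in R$. Consider a cut of $N$ that separates two terminals. If the levels on $R$ are not all equal, then at least $16$ links of $H_0$ meet two different levels, and each of them gives an edge of the cut. Otherwise all levels on $R$ are $1$, and the cut contains the $16$ added edges.

Lemma~\ref{flow} now gives a flow with values in $[-1/4,1/4]$. Add its restriction to $\widetilde H_0$ to the weighting. In each special star, let $\theta$ be the flow on the corresponding added edge. By conservation, $s$ is unchanged on $R$, and both $s$ and $t$ are unchanged at the free vertices of $H_0$. For $v\in R$, the value $t(v)$ grows by the net inflow at $v^+$, so $x(v)$ becomes an integer. Conditions (a) and (b) of Lemma~\ref{round} hold.

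On $H_0$, the weights lie in $[-1/4,1/4]$ at rigid vertices and in $[-3/4,9/20]$ at free vertices. So the edges of $H_0$ are admissible, with
\[
3/40\le x(e)\le1/2 .
\]
The single edges in $L$ have type $(\pm1,0)$, so the whole weighting is admissible.

We check (c). A cut separating two rigid vertices contains at least $16$ edges of $H_0$, and $16\cdot3/40>1$. Any other cut contains the whole star of some free vertex $z$. If this star is in $L$, it has two edges with $x(e)=1/2$. If not, it contributes $x(z)\ge1$.

Finally, $x(v)\ge20\cdot3/40>1$ for $v\in R$, so Lemma~\ref{round} gives the required solution.
\end{proof}

We find a rich part by taking a minimal side of a small cut, a device used for tree decompositions by Klimo\v{s}ov\'a and Thomass\'e \cite{kt2}.

\begin{theorem}\label{thm4}
Every $4$-edge-connected graph with minimum degree at least $4500$ and size divisible by $4$ has a $Y$-decomposition.
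\end{theorem}

\begin{proof}
Consider a $4$-edge-connected system $H$ in which every rigid vertex has demand $0$ and degree at least $4500$. We show that it has a solution with $x(v)\ge2$ at all rigid vertices. By Lemma~\ref{pure}, the case without free vertices gives the theorem. We use induction on $|R|+|E|$, beginning with three reductions.

If there is a loop at a free vertex, settle it and apply induction.

If an edge joins two distinct free vertices $z,z'$, contract it to a free vertex of demand $r(z)+r(z')-1$. Given a solution of the new system, choose pure weights on this edge so that the congruence at $z$ holds. The congruence at $z'$ then holds as well.

If a loopless free vertex $z$ has degree at least $6$, split off two edges $zu,zv$ by Theorem~\ref{mader}, and decrease $r(z)$ by $1$. Since $z$ keeps at least four edges, the multigraph is still $4$-edge-connected. Given a solution, keep the weights of the new edge at $u$ and $v$, and complete them to pure weights on $zu$ and $zv$. This leaves $s$ and $x$ unchanged at $u$ and $v$, and adds $2-1=1$ to $s(z)$ modulo $4$.

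Assume that no reduction applies. If $R=\emptyset$, then $H$ is a single vertex without edges, and there is nothing to prove. Otherwise the system is reduced. For $X\subseteq R$, let $b(X)$ count the slots in $X$ that belong to links crossing $X$. Since $b(R)=0$, there is an inclusionwise minimal nonempty set $X$ with $b(X)\le400$.

Let $H_1$ consist of $X$ and the links having all their slots in $X$. Exactly $b(X)$ edges leave $V(H_1)$, so every vertex of $X$ has degree at least $4100$ in $H_1$. Let $X'$ be a nonempty proper subset of $X$, crossed by $c$ links of $H_1$. By minimality,
\[
800<b(X')+b(X\setminus X')\le b(X)+5c\le400+5c .
\]
So the links of $H_1$ are $80$-connected.

Delete the edges of $H_1$, and identify its vertices to one free vertex of demand $r(V(H_1))-|E(H_1)|$. This system has a solution by induction. In particular, we obtain pure weights on the edges leaving $V(H_1)$. Subtract the weights of their halves in $X$ from the demands there. The congruence at the new free vertex says precisely that $H_1$ with these demands is a system, and we have seen that it is rich. We subtracted at most $400$ weights, each in $\{1,0,-1,-2\}$, so $P+2Q\le800$. Lemma~\ref{absorb} gives a solution on $H_1$, and the two solutions together solve $H$.
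\end{proof}

\section*{Discussion}

The edge-connectivity in Theorem~\ref{thm4} is best possible. In this respect $Y$ differs from the paths, for which $3$ is enough \cite{kt1}.

\begin{thm*}
For every positive integer $\delta$ there is a $3$-edge-connected graph with minimum degree at least $\delta$ and size divisible by $4$ that has no $Y$-decomposition.
\end{thm*}

\begin{proof}
Let $F$ be the triangular prism with the three edges between its triangles subdivided once. We first show that $F$ has no pure weighting with $s=0$. Suppose that it has one. The weights at a subdividing vertex are $0,0$ or $1,-1$, so the two opposite half-edges have weights $1,1$ or $0,-2$. At either triangle, the three half-edges leading out of it thus have weights in $\{1,0,-2\}$. Their sum is $-3$ modulo $4$, so they are $1,0,0$ or $1,-2,-2$. If one triangle has the first pattern, then the other has the second. At the two vertices where $-2$ occurs, all other weights must be $1$. The edge between these vertices then has type $(1,1)$, a contradiction.

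Let $G_0$ consist of four copies of $F$ and a new vertex $u$ joined to all twelve subdividing vertices. Each copy together with $u$ is $K_{3,3}$ with two vertices expanded into triangles. So $G_0$ is $3$-edge-connected, and it has $60$ edges. Choose $n>\max\{\delta,3\}$ with $n\equiv2\pmod8$. Form $G$ by attaching $\delta$ new copies of $K_n$ to every vertex $v$ of $G_0$, each by three edges at $v$. An attachment adds $\binom n2+3\equiv0\pmod4$ edges. Hence $G$ has the required connectivity, degrees and size.

Suppose that $G$ has a pure weighting with $s=0$. For each attachment at $v$, the sum of its three weights at $v$ equals its total weight, which is divisible by $4$. This sum is at most $3$, and therefore at most $0$. In the restriction of the weighting to $G_0$, every $s(v)$ is thus a nonnegative multiple of $4$. For $v\ne u$ the degree in $G_0$ is $3$, which forces $s(v)=0$.

A copy of $F$ together with $u$ has $15$ edges, so its three weights at $u$ have sum $3$ modulo $4$. If they were all $1$, the opposite weights would be $0$, and $F$ would have a pure weighting with $s=0$. So the sum is negative for each of the four copies, contrary to $s(u)\ge0$. By Lemma~\ref{pure}, $G$ has no $Y$-decomposition.
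\end{proof}

We have not been able to remove the degree condition from Theorem~\ref{thm4}, and we leave this as a conjecture.

\begin{conj*}
Every $4$-edge-connected graph of size divisible by $4$ has a $Y$-decomposition.
\end{conj*}

Section~\ref{weights} gives some evidence at small degrees. If $G$ is $4$-edge-connected and all its degrees, as well as its size, are divisible by $4$, then the zero weighting satisfies the hypotheses of Lemma~\ref{round}. So the conjecture holds for such a graph whenever it is triangle-free or has no vertex of degree $4$.

For arbitrary degrees, Case 1 of Lemma~\ref{twelve} in a $k$-edge-connected graph yields $x(e)\ge(1-8/k)/4$, while the rounding uses $x(e)\ge1/k$. This is the source of the constant $12=8+4$. An argument that corrects the degrees and secures the cut condition in a single step might give a smaller one.

\end{document}
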